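\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\Delta}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Entire $s$-harmonic functions of arbitrary growth]{Entire $s$-harmonic functions of arbitrary growth are harmonic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the weak solutions of $\Ds u=0$ in $\R^N$, $s\in(0,1)$, with no assumption on their growth, the integral being taken as a limit over large balls. They are exactly the entire harmonic functions. This answers a question of Fall. If the equation is only required to hold at every point, the same conclusion is true for $N=1$ and for real analytic functions, whereas for $N\ge2$ the smooth solutions are dense in $C^\infty(\R^N)$.
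\end{abstract}

\maketitle

\section{Introduction}

By Liouville's theorem, an entire harmonic function which is bounded on one side is constant. The same holds for the fractional Laplacian $\Ds$, $s\in(0,1)$, see \cite{BKN}. Fall \cite{Fall} and, independently, Chen, D'Ambrosio and Li \cite{CDL} proved that every entire $s$-harmonic function in the space
$$
\calL^1_s=\Big\{u\in L^1_{loc}(\R^N):\ \int_{\R^N}\frac{|u(x)|}{1+|x|^{N+2s}}\,dx<\infty\Big\}
$$
is affine, and constant if $s\le1/2$. Liouville theorems for more general operators were then obtained in \cite{FW,ADEJ,BSS,GK}. For $\Ds$ itself, Dipierro, Savin and Valdinoci \cite{DSV2} reached functions of polynomial growth by defining the operator modulo polynomials, and the framework of Grzywny and Kwa\'snicki \cite{GK} is that of tempered distributions. In all these results the entire $s$-harmonic functions have at most polynomial growth by assumption, in an integral or distributional sense. Fall asked in \cite[Remark 3.3]{Fall} whether $\Ds$ can be defined on a space of distributions larger than $\calL^1_s$ which contains non-affine entire $s$-harmonic functions.

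Here we remove the growth assumption altogether, by reading the usual integral as an improper one. This can be done in two natural ways: one may truncate $u$ to the ball $B_R=B(0,R)$, or one may truncate the kernel and consider
\begin{equation}\label{eq:LR}
L_Ru(x)=\frac{C_{N,s}}{2}\int_{|y|<R}\frac{2u(x)-u(x+y)-u(x-y)}{|y|^{N+2s}}\,dy ,
\end{equation}
where $C_{N,s}$ is the normalizing constant of $\Ds$. Since $L_R$ is the convolution with a compactly supported distribution, it acts on all of $\calD'(\R^N)$. The two choices lead to the same solutions.

\begin{theorem}\label{th:main}
Let $N\ge1$, $s\in(0,1)$ and $u\in L^1_{loc}(\R^N)$. The following are equivalent.
\begin{itemize}
\item[(i)] $\displaystyle\lim_{R\to\infty}\int_{B_R}u\,\Ds\vp\,dx=0$ for every $\vp\in C^\infty_c(\R^N)$.
\item[(ii)] $\displaystyle\lim_{R\to\infty}\langle L_Ru,\vp\rangle=0$ for every $\vp\in C^\infty_c(\R^N)$.
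\item[(iii)] $\D u=0$ in $\R^N$.
\end{itemize}
Moreover, {\rm(ii)} and {\rm(iii)} are equivalent for every $u\in\calD'(\R^N)$.
\end{theorem}

For $u\in\calL^1_s$, both (i) and (ii) are the usual definition of $s$-harmonicity, and the theorem reduces to that of \cite{Fall,CDL}, see Remark \ref{rem:Fall}. For $N\ge2$ it answers Fall's question affirmatively and identifies all the new solutions.

The implication (iii)$\Rightarrow$(ii) is just the mean value property. For the converse, Fourier analysis cannot be applied to $u$, which need not be tempered. However, the mere convergence of the integrals forces the spherical means of $u$ to be tempered, and these means solve the same equation. To them we apply the Fourier argument of \cite{CDL,FW}.

The same method removes the growth assumption from the Liouville theorem modulo polynomials.

\begin{theorem}\label{th:mod}
Let $k\in\N$ and $u\in L^1_{loc}(\R^N)$. The following are equivalent.
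\begin{itemize}
\item[(i)] The limit in Theorem \ref{th:main}{\rm(i)} is zero for every $\vp\in C_c^\infty(\R^N)$ which is orthogonal to the polynomials of degree less than $k$.
\item[(ii)] The limit in Theorem \ref{th:main}{\rm(ii)} is zero for every such $\vp$.
\item[(iii)] $\D u$ is a polynomial of degree less than $k$.
\end{itemize}
\end{theorem}

Condition (i) is the weak form of the equation studied in \cite{DSV2}. There it is assumed that $|u|(1+|x|)^{-N-2s-k}$ is integrable. Under this assumption (iii) says that $u$ is a polynomial of degree less than $k+2s$, which is the conclusion of \cite[Theorem 1.5]{DSV2}.

We can also treat right-hand sides. Part (a) below was known under boundedness or integrability assumptions, see \cite{FW,GMW,CLY}, and part (b) extends \cite[Theorem 1.2]{Fall}.

\begin{theorem}\label{th:rhs}
Let $u\in\calD'(\R^N)$. All limits are taken in $\calD'(\R^N)$ as $R\to\infty$.
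\begin{itemize}
\item[(a)] If $\lambda\ge0$, then $L_Ru\to\lambda u$ if and only if $-\D u=\lambda^{1/s}u$. If $\lambda\in\C\setminus[0,\infty)$, then $L_Ru\to\lambda u$ only for $u=0$.
\item[(b)] If $L_Ru\to f$, where $f$ is a polynomial or, more generally, $\D^mf=0$ for some $m$, then $f=0$ and $u$ is harmonic.
\end{itemize}
\end{theorem}

It is natural to ask whether the weak convergence in Theorem \ref{th:main}(ii) can be replaced by the pointwise equation
\begin{equation}\label{eq:pw}
\lim_{R\to\infty}L_Ru(x)=0\qquad\text{for every }x\in\R^N .
\end{equation}
The answer depends on the dimension and on the regularity of $u$.

\begin{theorem}\label{th:pw}
Let $s\in(0,1)$.
\begin{itemize}
\item[(a)] Let $u\in C^2(\R^N)$ satisfy \eqref{eq:pw}. If $N=1$, or if $u$ is real analytic, then $u$ is harmonic.
\item[(b)] If $N\ge2$, the smooth solutions of \eqref{eq:pw} are dense in $C^\infty(\R^N)$.
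\end{itemize}
\end{theorem}

Thus for $N\ge2$ the pointwise version of Theorem \ref{th:main} is false, even for smooth functions. Part (b) is a global counterpart of the theorem of \cite{DSV1}, where a given function is approximated in a ball by functions which are $s$-harmonic in that ball.

Section \ref{s:prel} contains standard formulas and a comparison of the two truncations. Theorems \ref{th:main}, \ref{th:mod} and \ref{th:rhs} are proved in Section \ref{s:main}, and Theorem \ref{th:pw} in Section \ref{s:pw}.

\section{Preliminaries}\label{s:prel}

Functions may be complex valued, and $\N=\{0,1,2,\dots\}$. We identify a radial function with its profile, so that it can be regarded as a function on $\R^d$ for any $d\ge1$. When needed, we write $\D_d$ for the Laplacian of $\R^d$. We recall that
$$
C_{d,s}=\frac{s\,4^s\,\Gamma(d/2+s)}{\pi^{d/2}\,\Gamma(1-s)} .
$$

For $\sigma\in(0,\infty)\setminus\N$, the operator $(-\D)^\sigma$ with symbol $|\xi|^{2\sigma}$ is the convolution with a distribution which equals a nonzero multiple of $|x|^{-d-2\sigma}$ away from the origin. Split this distribution into a compactly supported part and a smooth part, and let derivatives fall on the latter. This gives
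\begin{equation}\label{eq:decay}
|D^\gamma(-\D)^\sigma\vp(x)|\le p_\gamma(\vp)(1+|x|)^{-d-2\sigma-|\gamma|}\qquad\text{for }\vp\in\calS(\R^d),
\end{equation}
where $p_\gamma$ is a continuous seminorm on the Schwartz space $\calS(\R^d)$.

If $-\D v=\kappa^2v$ in $\R^N$ with $\kappa\ge0$, the mean of $v$ over $\partial B(x,r)$ equals $v(x)$ times the mean of $\cos(\kappa y_1)$ over $\partial B_r$. In particular, $v$ is bounded if it is radial. It also follows that
\begin{equation}\label{eq:helm}
L_Rv=\mu_R(\kappa)\,v,\qquad 0\le\mu_R(\kappa):=C_{N,s}\int_{B_R}\frac{1-\cos(\kappa y_1)}{|y|^{N+2s}}\,dy\ \nearrow\ \kappa^{2s}
\end{equation}
as $R\to\infty$. If instead $\D^{m+1}v=0$, then by Pizzetti's formula the same mean is $v(x)+\sum_{i=1}^m c_i'r^{2i}\D^iv(x)$ with constants $c_i'>0$. Hence
\begin{equation}\label{eq:pizz}
L_Rv=-\sum_{i=1}^mc_iR^{2i-2s}\D^iv,\qquad c_i>0 .
\end{equation}

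Let $Y$ be a homogeneous harmonic polynomial of degree $n$ on $\R^N$, and let $\phi\in C_c^\infty$ be radial. Bochner's relation for the Fourier transform (see \cite[Chapter IV, Theorem 3.10]{SW}, and also \cite{DKK}) yields
\begin{equation}\label{eq:boch}
(-\D_N)^\sigma(Y\phi)=Y\,(-\D_{N+2n})^\sigma\phi\qquad\text{for every }\sigma>0 .
\end{equation}

We call a radial function $U\in L^1_{loc}(\R^d)$ \emph{$\sigma$-admissible} if the improper integral $W(r)=\int_r^\infty U(t)t^{-1-2\sigma}dt$ converges for $r\ge1$. In this case $\omega(\rho):=\sup_{r\ge\rho}|W(r)|\to0$ as $\rho\to\infty$. Integrating by parts, we obtain Abel's inequality
\begin{equation}\label{eq:abel}
\Big|\int_\rho^RU(r)r^{-1-2\sigma}g(r)\,dr\Big|\le\omega(\rho)\Big(2\sup_{[\rho,R]}|g|+\int_\rho^R|g'|\,dr\Big)
\end{equation}
for $1\le\rho<R$ and $g\in C^1[\rho,R]$. A $\sigma$-admissible radial polynomial has degree less than $2\sigma$. Note also that a radial function $U\in C^2(\R^d)$ is $s$-admissible if and only if $L_RU(0)$ converges as $R\to\infty$.

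\begin{lemma}\label{lem:trunc}
Let $U\in C^2(\R^d)$ be radial and $s$-admissible. Then $L_RU$ converges locally uniformly, as $R\to\infty$, to a function $LU$, and
$$
\int_{\R^d}\vp\,LU\,dx=\lim_{\rho\to\infty}\int_{B_\rho}U\,\Ds\vp\,dx\qquad\text{for every }\vp\in C^\infty_c(\R^d).
$$
If $U$ is real analytic, then so is $LU$.
\end{lemma}

\begin{proof}
Let $\rho\ge1$ and $F_\rho=\Ds(U\one_{B_\rho})$. For $|x|<\rho/4$ and $R>2\rho$, writing the integral over $B(x,R)\setminus B_\rho$ in polar coordinates, we have
\begin{equation}\label{eq:Frho}
F_\rho(x)=L_RU(x)+\frac{c\,U(x)}{R^{2s}}+C_{d,s}\int_{S^{d-1}}\int_\rho^{r(x,\theta)}\frac{U(r)}{r^{1+2s}}\,g\Big(\frac xr,\theta\Big)\,dr\,d\theta .
\end{equation}
Here $c=C_{d,s}|S^{d-1}|/(2s)$, and
\begin{align*}
g(x,\theta)&=(1-2x\cdot\theta+x\cdot x)^{-(d+2s)/2},\\
r(x,\theta)&=x\cdot\theta+\sqrt{R^2-|x|^2+(x\cdot\theta)^2}.
\end{align*}
The function $g(\cdot,\theta)$ is holomorphic in $\{x\in\C^d:|x|<1/4\}$, where it is bounded together with its gradient, uniformly in $\theta$. So for complex $x$ with $|x|<\rho/4$, the supremum and the total variation of $r\mapsto g(x/r,\theta)$ on $[\rho,\infty)$ are bounded by a constant depending only on $d$ and $s$. By \eqref{eq:abel}, the last term in \eqref{eq:Frho} is at most $C\omega(\rho)$ in absolute value.

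Since $\rho$ is arbitrary, $L_RU$ is locally uniformly Cauchy as $R\to\infty$, and its limit satisfies $|LU-F_\rho|\le C\omega(\rho)$ in $B_{\rho/4}$. The stated identity follows, because $\int\vp F_\rho=\int_{B_\rho}U\Ds\vp$ for $\vp\in C_c^\infty(B_{\rho/4})$.

If $U$ is real analytic, each term on the right of \eqref{eq:Frho} is real analytic in $B_{\rho/4}$, and hence so is $F_\rho$. Furthermore, for $\rho'>\rho$,
$$
F_{\rho'}(x)-F_\rho(x)=-C_{d,s}\int_{S^{d-1}}\int_\rho^{\rho'}\frac{U(r)}{r^{1+2s}}\,g\Big(\frac xr,\theta\Big)\,dr\,d\theta .
$$
The right-hand side is holomorphic in the complex ball $|x|<\rho/4$, and by \eqref{eq:abel} it converges uniformly there as $\rho'\to\infty$. Thus $LU$ is real analytic in $B_{\rho/4}$ for every $\rho\ge1$.
\end{proof}

\section{Proof of the classification and of related results}\label{s:main}

We begin with radial solutions, in any dimension. Orders $\sigma>1$ are needed only for Theorem \ref{th:mod}.

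\begin{proposition}\label{prop:rad}
Let $\sigma\in(0,\infty)\setminus\N$ and $\lambda\in\C$. Let $U\in L^1_{loc}(\R^d)$ be radial, and suppose that
\begin{equation}\label{eq:rad}
\lim_{R\to\infty}\int_{B_R}U\,(-\D)^\sigma\vp\,dx=\lambda\int_{\R^d}U\vp\,dx
\end{equation}
for every radial $\vp\in C^\infty_c(\R^d)$.
\begin{itemize}
\item[(a)] If $\lambda=0$, then $U$ is a polynomial of degree less than $2\sigma$. In particular, $U$ is constant if $\sigma<1$.
\item[(b)] Let $\sigma<1$. If $\lambda>0$, then $-\D U=\lambda^{1/\sigma}U$. If $\lambda\notin[0,\infty)$, then $U=0$.
\end{itemize}
\end{proposition}

\begin{proof}
By averaging over the orthogonal group, \eqref{eq:rad} holds for all $\vp\in C_c^\infty(\R^d)$.

\emph{Step 1: $U$ is $\sigma$-admissible.} Take a radial $\vp\in C_c^\infty(B_{1/2})$ with $\vp\ge0$ and $\vp\not\equiv0$. For $|x|=r\ge1$ we have
$$
(-\D)^\sigma\vp(x)=c\,r^{-d-2\sigma}G(1/r),\qquad G(t)=\int\vp(y)|e_1-ty|^{-d-2\sigma}dy,
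$$
where $c\ne0$ and $G$ is smooth and positive on $[0,1]$. By \eqref{eq:rad}, the function $U(r)G(1/r)$, taken to be zero for $r<1$, is $\sigma$-admissible. Applying \eqref{eq:abel} to this function with $g(r)=1/G(1/r)$, we see that $U$ is $\sigma$-admissible.

\emph{Step 2: $U$ is tempered, and Schwartz test functions are allowed.} For $\psi\in C^1(\R^d)$ put
$$
\|\psi\|_*=\sup_{x\in\R^d}(1+|x|)^{d+2\sigma+2}\big(|\psi(x)|+|\nabla\psi(x)|\big).
$$
The function $g(r)=r^{d+2\sigma}\int_{S^{d-1}}\psi(r\theta)\,d\theta$ satisfies $|g|+|g'|\le Cr^{-2}\|\psi\|_*$ for $r\ge1$. Hence, by \eqref{eq:abel}, the limit
$$
T(\psi)=\lim_{R\to\infty}\int_{B_R}U\psi\,dx
$$
exists whenever $\|\psi\|_*<\infty$, and $|T(\psi)|\le C\|\psi\|_*$. In particular, the restriction of $T$ to $\calS(\R^d)$ is a tempered distribution which extends $U$. Using \eqref{eq:rad} with $\D\vp$ in place of $\vp$, we get
\begin{equation}\label{eq:T}
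T\big(((-\D)^\sigma-\lambda)\D\vp\big)=0
\end{equation}
for $\vp\in C^\infty_c(\R^d)$. By \eqref{eq:decay} with $|\gamma|=2$ and $|\gamma|=3$, the left-hand side is continuous on $\calS(\R^d)$. Therefore \eqref{eq:T} holds for every $\vp\in\calS(\R^d)$.

\emph{Step 3: conclusion.} Put $b(\xi)=|\xi|^2-\lambda^{1/\sigma}$ if $\lambda>0$, and $b=1$ otherwise. Let $b(D)$ be the operator with symbol $b$. The function $b(\xi)|\xi|^{-2}(|\xi|^{2\sigma}-\lambda)^{-1}$ is smooth in $\R^d\setminus\{0\}$. So if $\widehat\psi\in C_c^\infty(\R^d\setminus\{0\})$, there is $\vp\in\calS(\R^d)$ with $((-\D)^\sigma-\lambda)\D\vp=b(D)\psi$, and \eqref{eq:T} gives $T(b(D)\psi)=0$. Thus the Fourier transform of $b(D)U$ is supported at the origin, and $b(D)U$ is a radial polynomial.

If $\lambda\notin(0,\infty)$, then $U$ itself is a $\sigma$-admissible radial polynomial, so its degree is less than $2\sigma$. This proves (a). If moreover $\sigma<1$ and $\lambda\neq0$, then $U$ is constant and \eqref{eq:rad} forces $U=0$.

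Finally, let $\lambda>0$ and $\sigma<1$. The operator $b(D)$ is bijective on radial polynomials. Hence $U=q+V$, where $q$ is a radial polynomial and $V$ is a radial solution of $-\D V=\lambda^{1/\sigma}V$. Since $V$ is bounded, $q$ is $\sigma$-admissible and therefore constant. By \eqref{eq:helm}, the left-hand side of \eqref{eq:rad} equals $\lambda\int V\vp$. It follows that $q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The implication (iii)$\Rightarrow$(ii) is \eqref{eq:helm} with $\kappa=0$.

\emph{(ii)$\Rightarrow$(iii).} Let $u\in\calD'(\R^N)$, $\eta\in C_c^\infty(\R^N)$ and $v=u*\eta$. Then $L_Rv=(L_Ru)*\eta\to0$ locally uniformly. Fix $x_0\in\R^N$ and set
\begin{equation}\label{eq:mean}
U(x)=\int_{O(N)}v(x_0+Ax)\,dA ,
\end{equation}
where $dA$ is the Haar probability measure. Since $L_R$ commutes with isometries, $L_RU\to0$ locally uniformly. In particular, $U$ is $s$-admissible. By Lemma \ref{lem:trunc}, $U$ satisfies \eqref{eq:rad} with $\sigma=s$ and $\lambda=0$, so it is constant. Hence $\D v(x_0)=\D U(0)=0$. As $x_0$ and $\eta$ are arbitrary, $\D u=0$.

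\emph{(i)$\Rightarrow$(iii).} Let $Y$ be a real homogeneous harmonic polynomial of degree $n$, let $d=N+2n$, and put
$$
U_Y(r)=r^{-n}\int_{S^{N-1}}u(r\theta)Y(\theta)\,d\theta .
$$
Then $U_Y$ is a radial function in $L^1_{loc}(\R^d)$, and for every continuous radial $\psi$,
\begin{equation}\label{eq:proj}
\int_{B_R}u\,Y\psi\,dx=\int_0^RU_Y(r)\psi(r)\,r^{d-1}dr .
\end{equation}
Take $\vp=Y\phi$ in (i), with $\phi\in C_c^\infty$ radial. By \eqref{eq:boch} and \eqref{eq:proj}, $U_Y$ satisfies \eqref{eq:rad} in $\R^d$ with $\sigma=s$ and $\lambda=0$. So $U_Y$ is constant.

Using \eqref{eq:boch} with $\sigma=1$ and \eqref{eq:proj}, we deduce that $\langle\D u,Y\phi\rangle=0$ for all such $Y$ and $\phi$. Every polynomial $P$ is a linear combination of terms $|x|^{2i}Y$, so $\langle\D u,P\phi\rangle=0$. Since polynomials are dense in $C^\infty(\R^N)$, we have $\phi\,\D u=0$ for every radial $\phi\in C_c^\infty$. Thus $\D u=0$.

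\emph{(iii)$\Rightarrow$(i).} Expand $u=\sum_nY_n$ in homogeneous harmonic polynomials. Since $u$ is entire, $\sum_n(1+n)\sup_{B_a}|Y_n|<\infty$ for every $a>0$. Let $\vp\in C^\infty_c(B_a)$ and $R>2a$. Let $\phi\in C_c^\infty$ be radial, with $0\le\phi\le1$ and $\phi=1$ on $B_R$. In every dimension $d$ we have, for $|x|<a$,
$$
|(-\D_d)^s\phi(x)|\le C_{d,s}\int_{|y|>R/2}\frac{dy}{|y|^{d+2s}}
=\frac{16^s\,\Gamma(d/2+s)}{\Gamma(1-s)\Gamma(d/2)}\,R^{-2s}\le C(s)\,d\,R^{-2s}.
$$
Therefore, by \eqref{eq:boch},
\begin{align*}
\Big|\int u\phi\,\Ds\vp\,dx\Big|&=\Big|\sum_n\int\vp\,Y_n\,(-\D_{N+2n})^s\phi\,dx\Big|\\
&\le C(s)R^{-2s}\|\vp\|_{L^1}\sum_n(N+2n)\sup_{B_a}|Y_n| .
\end{align*}
Letting $\phi$ decrease to $\one_{\overline B_R}$, we obtain $\int_{B_R}u\,\Ds\vp\,dx=O(R^{-2s})$.
\end{proof}

\begin{remark}\label{rem:Fall}\rm
If $u\in\calL^1_s$ is harmonic, the interior estimates give
$$
|D^\gamma u(x)|\le CR^{-N-|\gamma|}\int_{B(x,R)}|u|\,dy=o(R^{2s-|\gamma|})\qquad\text{as }R\to\infty .
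$$
So $D^\gamma u=0$ whenever $|\gamma|\ge2s$. Hence Theorem \ref{th:main} contains \cite[Theorem 1.1]{Fall}, which was not used in its proof.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:mod}]
\emph{(ii)$\Leftrightarrow$(iii).} Assume (ii) and let $|\gamma|=k$. Taking test functions of the form $D^\gamma\vp$, we see that $L_RD^\gamma u\to0$ in $\calD'(\R^N)$. By Theorem \ref{th:main}, $D^\gamma\D u=0$, which is (iii). Conversely, if (iii) holds, then $L_Ru$ is a polynomial of degree less than $k$ by \eqref{eq:pizz}.

\emph{(i)$\Rightarrow$(iii).} Let $Y$, $n$, $d$, $U_Y$ and $\phi$ be as in the previous proof, and let $m\in\N$ be minimal with $n+2m\ge k$. Polynomials of degree less than $n$ are orthogonal to $Y$ on every sphere centered at the origin. Hence $\vp=(-\D)^m(Y\phi)$ is orthogonal to the polynomials of degree less than $k$, and it may be used in (i). By \eqref{eq:boch} and \eqref{eq:proj}, $U_Y$ satisfies \eqref{eq:rad} with $\sigma=s+m$ and $\lambda=0$. So $U_Y$ is a radial polynomial of degree at most $2m$.

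In particular, $U_Y$ is constant if $n\ge k$, while $YU_Y$ is a polynomial of degree at most $k+1$ if $n<k$. Let $P$ be the sum of the polynomials $YU_Y$ over an orthonormal basis of the spherical harmonics of degree less than $k$. All the functions $U_Y$ associated with $u-P$ are constant, so $u-P$ is harmonic by the previous proof. This gives (iii).

\emph{(iii)$\Rightarrow$(i).} The function $u$ is the sum of a harmonic function and a polynomial of degree at most $k+1$. By Theorem \ref{th:main}, we may assume that $u$ is a homogeneous polynomial of degree $n\le k+1$. The function $F=\Ds(u\one_{B_1})$ is smooth in $B_1$, and for large $R$,
$$
\int_{B_R}u\,\Ds\vp\,dx=R^{n-2s}\int\vp(x)F(x/R)\,dx .
$$
Since $F(-x)=(-1)^nF(x)$, the Taylor polynomial of $F$ of order $n-1$ at the origin has degree at most $n-2<k$. It is therefore orthogonal to $\vp$, also after rescaling. Hence the right-hand side is $O(R^{-2s})$.
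\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rhs}]
(a) If $\lambda\ge0$ and $-\D u=\lambda^{1/s}u$, then $L_Ru\to\lambda u$ by \eqref{eq:helm}. Conversely, suppose that $L_Ru\to\lambda u$. Define $v=u*\eta$ as before and $U$ by \eqref{eq:mean}. Then $L_RU\to\lambda U$ locally uniformly. So $U$ is $s$-admissible, and by Lemma \ref{lem:trunc} it satisfies \eqref{eq:rad} with $\sigma=s$. Since $U(0)=v(x_0)$ and $\D U(0)=\D v(x_0)$, the claim follows from Proposition \ref{prop:rad}.

(b) We have $L_R\D^mu\to\D^mf=0$, so $\D^{m+1}u=0$ by Theorem \ref{th:main}. The powers of $R$ in \eqref{eq:pizz} are positive and distinct. Hence $L_Ru$ can converge only if $\D u=0$, and then $f=0$.
\end{proof}

\section{Proof of the results on pointwise solutions}\label{s:pw}

\begin{proof}[Proof of Theorem \ref{th:pw}{\rm(a)}]
For $x_0\in\R^N$, define $U$ by \eqref{eq:mean} with $v=u$. Since $L_RU(0)=L_Ru(x_0)$ converges, $U$ is $s$-admissible. If $LU\equiv0$, then $U$ is constant by Lemma \ref{lem:trunc} and Proposition \ref{prop:rad}, and so $\D u(x_0)=0$.

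If $N=1$, then $2L_RU(x)=L_Ru(x_0+x)+L_Ru(x_0-x)\to0$ for every $x$. Thus $LU\equiv0$ for every $x_0$, and $u''=0$.

Now let $u$ be real analytic. The closed sets $\{x:\sup_{R>0}|L_Ru(x)|\le n\}$, $n\in\N$, cover $\R^N$. By Baire's theorem, one of them contains an open ball $B$. If $x_0\in B$, dominated convergence shows that $LU=0$ near the origin. Since $LU$ is real analytic by Lemma \ref{lem:trunc}, it vanishes identically. Therefore $\D u=0$ in $B$, and by analyticity in $\R^N$.
\end{proof}

For part (b) we first work in $\R^2=\C$, with $z=x_1+ix_2$. The solution will be obtained by successive corrections. Each correction changes $u$ very little on a large ball, and it changes the truncated integrals very little on the set where the equation has already been solved. We begin by introducing a quantity which measures the cost of a correction.

For an integer $j\ge1$, put $\|w\|_j=\max_{|\gamma|\le j}\sup_{\overline B_j}|D^\gamma w|$. Let $X$ be the space of all $w\in C^\infty(\R^2)$ such that $Lw(x):=\lim_{R\to\infty}L_Rw(x)$ exists and is finite for every $x$. For $w\in X$, the function
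$$
w^*(x):=\sup_{R>0}|L_Rw(x)|
$$
is finite everywhere. Suppose that $w_k\in X$, that $\sum_k\|w_k\|_j<\infty$ for every $j$, and that $\sum_kw_k^*(x)<\infty$ for every $x$. Then, by dominated convergence for series,
\begin{equation}\label{eq:sum}
w:=\sum_kw_k\in X,\qquad Lw=\sum_kLw_k,\qquad w^*\le\sum_kw_k^* .
\end{equation}
For an arbitrary function $g:\R^2\to\C$ and a compact, possibly empty, set $K$, define
$$
[g]_{j,K}=\inf\Big\{\|w\|_j+\|Lw-g\|_j+\sup_Kw^*:\ w\in X,\ Lw-g\in C^\infty(\R^2)\Big\},
$$
with $\inf\emptyset=\infty$ and $\sup_\emptyset=0$. This quantity is subadditive in $g$ and nondecreasing in $j$ and $K$. Taking $w=0$, we see that $[g]_{j,K}\le\|g\|_j$ if $g$ is smooth.

\begin{lemma}\label{lem:sub}
Let $g=\sum_kg_k$ pointwise in $\R^2$. Let $j_k\ge j$ with $j_k\to\infty$, and let $K_k\supset K$ be compact sets such that every point of $\R^2$ lies in all but finitely many of them. Then
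$$
[g]_{j,K}\le\sum_k[g_k]_{j_k,K_k}.
$$
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite. Given $\delta>0$, choose $w_k$ attaining $[g_k]_{j_k,K_k}$ up to $\delta2^{-k}$. Then \eqref{eq:sum} applies to $w=\sum_kw_k$, and the series $Lw-g=\sum_k(Lw_k-g_k)$ converges in $C^\infty(\R^2)$. Using $w$ in the definition of $[g]_{j,K}$ and letting $\delta\to0$, we obtain the claim.
\end{proof}

The basic corrections are superpositions of solutions of Helmholtz equations with small frequencies. The series which defines them is the classical Bergman--Vekua representation, see \cite{Vekua}. For a holomorphic polynomial $H$, we write $H^{(i)}$ for its $i$-th derivative, and $H^{(-i)}$ for the primitive obtained by integrating $i$ times from the origin.

\begin{lemma}\label{lem:block}
Let $H$ be a holomorphic polynomial and $K\subset\overline B_j$. Then
\begin{equation}\label{eq:block0}
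[H]_{j,K}\le\sup_K|H| .
\end{equation}
Moreover, for $m,M\in\N$ there is $C=C(s,j,m,M)$ such that, for all $\e\in(0,1]$,
\begin{equation}\label{eq:block}
[\bar z^mH^{(M)}]_{j,K}\le C\Big(\e^{-2m}\max_{0\le i\le M+m}\sup_K|H^{(i)}|+\e^{2M}\sup_{B_{j+1}}|H|\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $n=M+m$ and $S=\sup_{B_{j+1}}|H|$. For $0\le\kappa\le1$, let
$$
v_\kappa=\sum_{k\ge0}\kappa^{2k}V_k,\qquad V_k=\frac{(-\bar z/4)^k}{k!}\,H^{(n-k)}(z).
$$
We have $|H^{(-i)}|\le\rho^i\sup_{B_\rho}|H|/i!$ in $B_\rho$. Together with Cauchy's estimates, this shows that the series converges in $C^\infty(\R^2)$ and that
\begin{equation}\label{eq:rem}
\Big\|v_\kappa-\sum_{k=0}^n\kappa^{2k}V_k\Big\|_j\le C\kappa^{2n+2}S .
\end{equation}
Since $\D=4\partial_z\partial_{\bar z}$, we have $\D V_0=0$ and $\D V_k=-V_{k-1}$ for $k\ge1$. Hence $-\D v_\kappa=\kappa^2v_\kappa$. By \eqref{eq:helm},
$$
v_\kappa\in X,\qquad Lv_\kappa=\kappa^{2s}v_\kappa,\qquad v_\kappa^*\le\kappa^{2s}|v_\kappa| .
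$$

To prove \eqref{eq:block0}, take $n=0$ and $w=\e^{-2s}(v_\e-v_0)$, where $v_0=H$. Then $\|w\|_j\le C\e^{2-2s}S$, $Lw=v_\e$ and $w^*\le|v_\e|$. It remains to let $\e\to0$.

To prove \eqref{eq:block}, put $t_i=2^{-i}$ for $0\le i\le2n+1$. The $2n+2$ numbers $2k$ and $2k+2s$, with $0\le k\le n$, are distinct. So, solving a Vandermonde system, we find $a_0,\dots,a_{2n+1}$ such that
$$
\sum_ia_it_i^{2k}=0,\qquad\sum_ia_it_i^{2k+2s}=(-4)^mm!\,\delta_{km}\qquad\text{for }0\le k\le n .
$$
Let $w=\e^{-2m-2s}\sum_ia_iv_{\e t_i}$, so that $Lw=\e^{-2m}\sum_ia_it_i^{2s}v_{\e t_i}$. Since $(-4)^mm!\,V_m=\bar z^mH^{(M)}$, it follows from \eqref{eq:rem} that
$$
\|w\|_j+\|Lw-\bar z^mH^{(M)}\|_j\le C\e^{2n+2-2m-2s}S\le C\e^{2M}S .
$$
Finally, on $\overline B_j$ we have, again by \eqref{eq:rem},
$$
w^*\le\e^{-2m}\sum_i|a_i||v_{\e t_i}|\le C\e^{-2m}\max_{0\le i\le n}|H^{(i)}|+C\e^{2M}S .
$$
This proves \eqref{eq:block}.
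\end{proof}

We shall use Mergelyan's theorem \cite[Theorem 20.5]{Rudin}: if $K\subset\C$ is compact with connected complement, then every function which is continuous on $K$ and holomorphic in its interior is a uniform limit of holomorphic polynomials. Every set of the form $\overline B_k\cap(E\times\R)$, with $E\subset\R$ closed, has connected complement.

\begin{lemma}\label{lem:strip}
Let $D=I\times\R$, where $I$ is an open interval, possibly unbounded. Let $P$ be a polynomial in $x_1,x_2$, and let $K$ be a compact set disjoint from $D$. Then $[P\one_D]_{j,K}=0$ for every $j$.
\end{lemma}

\begin{proof}
We may assume that $K\subset\overline B_j$ and that $P=\bar z^mp(z)$, where $p$ is a holomorphic polynomial. Let $I_k$, $k\ge j$, be compact intervals increasing to $I$, and put
$$
K_k=\overline B_k\cap\{x_1\notin I\text{ or }x_1\in I_k\}.
$$
These compact sets contain $K$ and increase to $\R^2$. Let $\tau_k$ be equal to $1$ near $K_k\cap D$ and to $0$ near $K_k\setminus D$. There is a holomorphic polynomial $q_k$ with $|q_k-\tau_k|<1/10$ on $K_k$, and hence on a neighborhood $O_k$ of $K_k$. We improve this approximation by a standard device. For $n\ge1$, set
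$$
\Phi_{k,n}=\sum_{i=n+1}^{2n+1}\binom{2n+1}{i}q_k^i(1-q_k)^{2n+1-i}.
$$
Where $|q_k|<1/10$, we have $|\Phi_{k,n}|\le4^n(11/100)^n$. Replacing $q_k$ by $1-q_k$ turns $\Phi_{k,n}$ into $1-\Phi_{k,n}$. Therefore
\begin{equation}\label{eq:Phi}
|\Phi_{k,n}-\tau_k|\le2^{-n}\qquad\text{in }O_k .
\end{equation}
Moreover $|\Phi_{k,n}|\le(1+2|q_k|)^{2n+1}$ everywhere. So there is $A_k>0$ such that, for all $n\ge1$,
\begin{equation}\label{eq:Phisize}
|\Phi_{k,n}|+|\Phi_{k,n+1}|+|\Phi_{k+1,n}|\le2^{A_kn}\qquad\text{in }B_{k+2}.
\end{equation}
Choose an increasing sequence of integers $M_k\ge(m+1)(A_k+1)$, and define
$$
p_k=p^{(-M_k)},\qquad Q_{k,n}=\bar z^m(p_k\Phi_{k,n})^{(M_k)}.
$$
Below, $C_k$ denotes constants which do not depend on $n$. By \eqref{eq:Phi} and Cauchy's estimates,
\begin{equation}\label{eq:Q1}
|Q_{k,n}-P\one_D|\le C_k2^{-n}\qquad\text{on }K_k .
\end{equation}

The differences $Q_{k,n+1}-Q_{k,n}$ and $Q_{k+1,n}-Q_{k,n}$ have the form $\bar z^mH^{(M_k)}$ with, respectively,
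$$
H=p_k(\Phi_{k,n+1}-\Phi_{k,n})\quad\text{and}\quad H=(p_{k+1}\Phi_{k+1,n})^{(M_{k+1}-M_k)}-p_k\Phi_{k,n}.
$$
Note that $p_{k+1}^{(M_{k+1}-M_k)}=p_k$, and that $\tau_{k+1}=\tau_k$ near $K_k$. So in both cases \eqref{eq:Phi}, \eqref{eq:Phisize} and Cauchy's estimates give
$$
\max_{0\le i\le M_k+m}\sup_{K_k}|H^{(i)}|\le C_k2^{-n},\qquad\sup_{B_{k+1}}|H|\le C_k2^{A_kn}.
$$
We apply \eqref{eq:block} with $\e^2=2^{-n/(m+1)}$. By the choice of $M_k$, both differences satisfy $[\,\cdot\,]_{k,K_k}\le C_k2^{-n/(m+1)}$. Summing a geometric series, we obtain
\begin{equation}\label{eq:Q2}
[Q_{k+1,n'}-Q_{k,n}]_{k,K_k}\le C_k2^{-n/(m+1)}\qquad\text{for all }n'\ge n .
\end{equation}
Since $\tau_j=0$ near $K$, the same argument with $H=p_j\Phi_{j,n}$ gives
\begin{equation}\label{eq:Q3}
[Q_{j,n}]_{j,K}\le C_j2^{-n/(m+1)} .
\end{equation}

Given $\delta>0$, choose an increasing sequence $n_k$ such that $C_k2^{-n_k/(m+1)}\le\delta2^{-k}$ for the constants in \eqref{eq:Q1}, \eqref{eq:Q2} and \eqref{eq:Q3}. By \eqref{eq:Q1},
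$$
P\one_D=Q_{j,n_j}+\sum_{k\ge j}\big(Q_{k+1,n_{k+1}}-Q_{k,n_k}\big)\qquad\text{pointwise in }\R^2 .
$$
Lemma \ref{lem:sub} now gives $[P\one_D]_{j,K}\le2\delta$.
\end{proof}

Let $\calC\subset[0,1]$ be the ternary Cantor set, and let $Z=\calC\times\R$.

\begin{lemma}\label{lem:cantor}
Let $f\in C(\R^2)$, and let $K$ be a compact set disjoint from $Z$. Then $[f\one_Z]_{j,K}=0$ for every $j$.
\end{lemma}

\begin{proof}
The compact sets
$$
K_k=\overline B_k\cap\{x_1\in\calC\text{ or }\operatorname{dist}(x_1,\calC)\ge1/k\}
$$
increase to $\R^2$. Increasing $j$ if necessary, we may assume that $K\subset K_j$. The function $f\one_Z$ is continuous on $K_k$. It vanishes in the interior of $K_k$, because $\calC$ is nowhere dense. Given $\delta>0$, Mergelyan's theorem provides holomorphic polynomials $H_k$ with $|H_k-f\one_Z|\le\delta2^{-k}$ on $K_k$. Then $f\one_Z=H_j+\sum_{k\ge j}(H_{k+1}-H_k)$ pointwise. By \eqref{eq:block0} and Lemma \ref{lem:sub}, $[f\one_Z]_{j,K}\le3\delta$.
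\end{proof}

To pass to smooth functions $g$, we need a smooth cut-off function which is piecewise polynomial. Let $b_k$ be the uniform probability density on $[0,2\cdot3^{-k}]$. The infinite convolution $b=b_1*b_2*\cdots$ is a smooth probability density supported in $[0,1]$, see \cite[Theorem 1.3.5]{Hor}. Put $\chi(t)=\int_{-\infty}^tb$. Then $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Moreover,
$$
\chi^{(k+1)}=b_1'*\dots*b_k'*(b_{k+1}*b_{k+2}*\cdots)
$$
is supported in $\{0,\frac23\}+\dots+\{0,\frac2{3^k}\}+[0,3^{-k}]$, which is the $k$-th stage in the construction of $\calC$. Hence $\chi$ is a polynomial on each component of $\R\setminus\calC$.

\begin{lemma}\label{lem:smooth}
Let $K$ be a closed disc or the empty set, and let $g\in C^\infty(\R^2)$ vanish in a neighborhood of $K$. Then $[g]_{j,K}=0$ for every $j$.
\end{lemma}

\begin{proof}
Suppose first that $K\subset\{x_1<0\}$, and let $P$ be a polynomial. If $D_1,D_2,\dots$ are the components of $\{x_1>0\}\setminus Z$, there are polynomials $P_k$ such that
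$$
\chi(x_1)P=\chi(x_1)P\,\one_Z+\sum_{k\ge1}P_k\one_{D_k}.
$$
Every point lies in at most one $D_k$. So Lemma \ref{lem:sub} applies with $j_k=j+k$, $K_0=K$ and $K_k=K\cup(\overline B_k\setminus D_k)$. Together with Lemmas \ref{lem:strip} and \ref{lem:cantor}, it gives $[\chi(x_1)P]_{j,K}=0$ for every $j$.

The operators $L_R$ commute with isometries, and $L_R(w(t\,\cdot))=t^{2s}(L_{tR}w)(t\,\cdot)$ for $t>0$. Consequently, for any $K$ as in the statement,
$$
[\chi(\ell)P]_{j,K}=0\qquad\text{for every }j
$$
whenever $\ell$ is a nonconstant real affine function which is negative on $K$.

Since $K$ is convex, the half-planes $\{\ell>1\}$ associated with such functions $\ell$ cover $\R^2\setminus K$. By a partition of unity, we can write $g=g_0+g_1+\dots+g_n$ with smooth $g_i$, where $g_0$ vanishes near $\overline B_j$ and $g_i$ is supported in one such half-plane $\{\ell_i>1\}$ for $i\ge1$. Then $[g_0]_{j,K}\le\|g_0\|_j=0$. For $i\ge1$ we have $g_i=\chi(\ell_i)g_i$, and therefore
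$$
[g_i]_{j,K}\le\|\chi(\ell_i)(g_i-P)\|_j
$$
for every polynomial $P$. By the Weierstrass theorem, the right-hand side can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pw}{\rm(b)}]
\emph{The case $N=2$.} Fix $j_0\ge2$, $\delta>0$ and a function $u_{j_0}\in C_c^\infty(\R^2)$. It suffices to find $u\in X$ with $Lu\equiv0$ and $\|u-u_{j_0}\|_{j_0}\le\delta$. If $u_{j_0}$ is real, we may then replace $u$ by its real part.

Put $K_{j_0}=\emptyset$, and $K_j=\overline B_{j-1}$ for $j>j_0$. We construct $u_j\in X$ inductively, so that $Lu_j$ is smooth, $Lu_j=0$ in $B_j$ for $j>j_0$, and
\begin{equation}\label{eq:ind}
\|u_{j+1}-u_j\|_j+\sup_{K_j}\,(u_{j+1}-u_j)^*\le\delta2^{-j}.
\end{equation}
Suppose that $u_j$ is given. By Lemma \ref{lem:smooth}, $[-Lu_j]_{j+2,K_j}=0$. So there is $w\in X$ such that $h:=Lw+Lu_j$ is smooth and
$$
\|w\|_{j+2}+\|h\|_{j+2}+\sup_{K_j}w^*
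$$
is as small as we wish. Fix $\eta\in C_c^\infty(B_{j+2})$ with $\eta=1$ in $B_{j+1}$. Let $\widetilde w=c_s|x|^{2s-2}*(\eta h)$ be the Riesz potential of $\eta h$, so that $\Ds\widetilde w=\eta h$. The function $\widetilde w$ is smooth, and its derivatives of order at most $j+2$ are bounded on $\R^2$ by $C_j\|h\|_{j+2}$. Hence
$$
\widetilde w\in X,\qquad L\widetilde w=\eta h,\qquad\sup_{\R^2}\widetilde w^*\le C_j\|h\|_{j+2}.
$$
Put $u_{j+1}=u_j+w-\widetilde w$. Then $Lu_{j+1}=(1-\eta)h$ is smooth and vanishes in $B_{j+1}$, and \eqref{eq:ind} holds for a suitable choice of $w$.

By \eqref{eq:ind} and \eqref{eq:sum}, the limit $u=\lim_ju_j$ belongs to $X$, and $Lu=\lim_jLu_j=0$ at every point. Also $\|u-u_{j_0}\|_{j_0}\le\delta$, as required.

\emph{The case $N\ge3$.} Let $v$ be a smooth solution of \eqref{eq:pw} in $\R^2$, and put $u(x)=v(x_1,x_2)$. In \eqref{eq:LR} substitute $y=(y',|y'|\zeta)$, with $y'\in\R^2$ and $\zeta\in\R^{N-2}$. Writing $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$, we obtain
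$$
L_Ru(x)=\frac{C_{N,s}}{C_{2,s}}\int_{\R^{N-2}}\big(L_{R/\langle\zeta\rangle}v\big)(x_1,x_2)\,\frac{d\zeta}{\langle\zeta\rangle^{N+2s}} .
$$
Since $v^*(x_1,x_2)<\infty$, dominated convergence shows that $u$ satisfies \eqref{eq:pw} in $\R^N$.

The closure in $C^\infty(\R^N)$ of the set of smooth solutions of \eqref{eq:pw} is a rotation invariant linear space. By the case $N=2$, it contains $x_1^n$ for every $n$, and hence every power of a real linear form. These powers span the polynomials, which are dense in $C^\infty(\R^N)$.
\end{proof}

\begin{remark}\rm
If $u\in C^2(\R^N)$ satisfies \eqref{eq:pw} and $\sup_{R\ge1}|L_Ru|\in L^1_{loc}(\R^N)$, then $u$ is harmonic, by dominated convergence and Theorem \ref{th:main}. So this maximal function fails to be locally integrable for every non-harmonic solution constructed above.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADEJ} N. Alibaud, F. del Teso, J. Endal and E. R. Jakobsen, \emph{The Liouville theorem and linear operators satisfying the maximum principle}, J. Math. Pures Appl. 142 (2020), 229--242.

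\bibitem{BSS} D. Berger, R. L. Schilling and E. Shargorodsky, \emph{The Liouville theorem for a class of Fourier multipliers and its connection to coupling}, Bull. Lond. Math. Soc. 56 (2024).

\bibitem{BKN} K. Bogdan, T. Kulczycki and A. Nowak, \emph{Gradient estimates for harmonic and $q$-harmonic functions of symmetric stable processes}, Illinois J. Math. 46 (2002), 541--556.

\bibitem{CDL} W. Chen, L. D'Ambrosio and Y. Li, \emph{Some Liouville theorems for the fractional Laplacian}, Nonlinear Anal. 121 (2015), 370--381.

\bibitem{CLY} X. Cheng, D. Li and W. Yang, \emph{On the equivalence of classical Helmholtz equation and fractional Helmholtz equation with arbitrary order}, arXiv:2203.12419.

\bibitem{DSV1} S. Dipierro, O. Savin and E. Valdinoci, \emph{All functions are locally $s$-harmonic up to a small error}, J. Eur. Math. Soc. 19 (2017), 957--966.

\bibitem{DSV2} S. Dipierro, O. Savin and E. Valdinoci, \emph{Definition of fractional Laplacian for functions with polynomial growth}, Rev. Mat. Iberoam. 35 (2019), 1079--1122.

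\bibitem{DKK} B. Dyda, A. Kuznetsov and M. Kwa\'snicki, \emph{Fractional Laplace operator and Meijer G-function}, Constr. Approx. 45 (2017), 427--448.

\bibitem{Fall} M. M. Fall, \emph{Entire $s$-harmonic functions are affine}, Proc. Amer. Math. Soc. 144 (2016), 2587--2592; arXiv:1407.5934.

\bibitem{FW} M. M. Fall and T. Weth, \emph{Liouville theorems for a general class of nonlocal operators}, Potential Anal. 45 (2016), 187--200.

\bibitem{GK} T. Grzywny and M. Kwa\'snicki, \emph{Liouville's theorems for L\'evy operators}, arXiv:2301.08540.

\bibitem{GMW} V. Guan, M. Murugan and J. Wei, \emph{Helmholtz solutions for the fractional Laplacian and other related operators}, arXiv:2201.00252.

\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{Rudin} W. Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, 1987.

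\bibitem{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\bibitem{Vekua} I. N. Vekua, \emph{New Methods for Solving Elliptic Equations}, North-Holland, 1967.

\end{thebibliography}

\end{document}
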